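\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T^2}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\Orb}{\mathcal O}
\newcommand{\M}{\mathsf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp stability and drift of sinusoidal Euler flows]{Sharp orbital stability and phase drift of sinusoidal Euler flows on a flat two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a flat two-torus, the sinusoidal Euler flows given by least eigenfunctions of the Laplacian are known to be stable up to translations. In this paper, we study how far from the set of translates a perturbation of size $\eps$ in $L^2$ norm of the vorticity can travel. On a square torus the exact order is $\eps^{4/5}$ for shear flows, $\eps^{2/3}|\log\eps|^{1/3}$ for cellular flows, and $\eps$ for all other least eigenstates. The exact order is also found on every other non-hexagonal torus. On a hexagonal torus, the best exponent valid for all least eigenstates is shown to be $1/2$. We further obtain H\"older estimates in $L^p$ for all $1<p<+\infty$, and prove that a single least eigenstate which is not a shear flow is unstable, even under $C^\infty$-small perturbations with zero mean velocity.
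\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Two-dimensional Euler equations on a flat torus}
Consider an ideal fluid on a flat torus $\R^2/\Lambda$, where $\Lambda$ is an arbitrary lattice. Let $\lambda_1$ be the least positive eigenvalue of $-\Delta$ and $\V$ its eigenspace. Then $\dim\V=2n$ with $n\in\{1,2,3\}$ (see \cite[Section 2]{W}). A non-square rectangular torus has $n=1$, a square torus has $n=2$, and $n=3$ occurs exactly for hexagonal tori. In the linear coordinates given by a reduced basis of the dual lattice, the torus becomes $\T=(\R/2\pi\mathbb Z)^2$, with points $\mathbf x=(x,y)$, and
\begin{equation}\label{V}
\V=\Big\{\re\sum_{j=1}^n z_je^{i\theta_j}\;\Big|\; z_j\in\mathbb C\Big\},\qquad \theta_1=x,\quad\theta_2=y,\quad\theta_3=-x-y.
\end{equation}
After time is multiplied by a nonzero constant, the vorticity $\omega$ of a flow with zero mean velocity satisfies
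\begin{equation}\label{euler}
\partial_t\omega+\{\psi,\omega\}=0,\qquad \psi=K\omega,\qquad\int_{\T}\omega\, d\mathbf x=0.
\end{equation}
Here $\{f,h\}=f_yh_x-f_xh_y$ and $K=\lambda_1(-\Delta)^{-1}$, where $\Delta$ is the Laplacian of the original metric acting on functions of mean zero. In particular, $K$ is the identity on $\V$.

By a solution we always mean a smooth solution of \eqref{euler}, defined for all $t\in\R$. It conserves the energy $E(\omega)=\frac12\int_{\T}\omega K\omega\,d\mathbf x$, and $\omega(t)$ stays in $\mathcal R(\omega(0))$, where $\mathcal R(f)$ is the set of functions equimeasurable with $f$. A nonzero mean velocity only adds a uniform translation to the motion. Hence all the estimates up to translations given below also hold for flows with arbitrary mean velocity.

\subsection{Sinusoidal flows and known stability results}
Each element of $\V$ is a stationary solution, called a \emph{least eigenstate}. Throughout the paper we fix
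\[
\bar\omega=\sum_{j=1}^nA_j\cos(\theta_j+\alpha_j)\not\equiv0,\qquad A_j\geq0,\quad\alpha_j\in\R,
\]
and denote by $\Orb$ the set of its translates. If $n=3$ and $A_1A_2A_3\neq0$, we put $\vartheta=\alpha_1+\alpha_2+\alpha_3$. The amplitudes $A_j$, together with $\vartheta$ when it is defined, determine $\Orb$. The flow is a \emph{shear flow} when exactly one amplitude is nonzero, and we call it \emph{cellular} when $n=2$ and $A_1=A_2$.

The stability of $\V$ in $L^2$ goes back to Arnold \cite{A}. Wirosoetisno and Shepherd \cite{WS} proposed using higher Casimirs to separate the orbits inside $\V$. Wang and Zuo \cite[Theorem 1.4]{WZ} proved that $\Orb$ is stable in $L^p$, $1<p<+\infty$, on rectangular and square tori, and Wang \cite{W} extended this to all flat tori. Both proofs use compactness and give no rate. To discuss rates, let $\dist_p$ be the $L^p$ distance, and define the \emph{modulus of stability}
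\[
\M(\eps)=\sup\big\{\dist_2(\omega(t),\Orb)\mid t\in\R,\ \omega\text{ is a solution with }\dist_2(\omega(0),\Orb)\leq\eps\big\}.
\]
The best bounds known to us on square and hexagonal tori are the following. The remaining tori are also treated in \cite{WWZ}.

\begin{theorem}[Elgindi \cite{E}; Wang, Wang and Zhu \cite{WWZ}]\label{known}
For small $\eps$ one has $\M(\eps)\leq C\eps^\gamma$, where $\gamma$ is as follows.
\begin{itemize}
\item[(i)] On a square torus, $\gamma=1/2$ for shear and cellular flows, and $\gamma=1$ otherwise.
\item[(ii)] On a hexagonal torus, $\gamma=1/4$ for shear flows, and $\gamma=1/2$ if exactly two amplitudes are nonzero. If all three are nonzero and $k\in\{1,2,3\}$ is the largest number of equal ones, then $\gamma=1/k$ for $\sin\vartheta\neq0$ and $\gamma=1/(2k)$ for $\sin\vartheta=0$.
\end{itemize}
\end{theorem}

These works leave two questions. The first, raised in \cite{E,WWZ}, is whether the exponents smaller than $1$ are sharp, and indeed whether any loss occurs along actual Euler flows. The second is whether a single least eigenstate is stable when translations are not factored out; see \cite[p.~112]{MP} and \cite{WZ,E,W}. As in \cite{E}, the second question has to be asked for zero mean velocity, since otherwise a small constant velocity moves the flow away.

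\subsection{Main results}
We divide the least eigenstates into four types, and attach a function $\mu$ to each type.
\begin{itemize}
\item[(a)] $A_1,\dots,A_n$ are positive and pairwise distinct, and $\sin\vartheta\neq0$ if $n=3$. Put $\mu(\eps)=\eps$.
\item[(b)] $n\geq2$ and $\bar\omega$ is a shear flow. Put $\mu(\eps)=\eps^{4/5}$.
\item[(c)] $n=2$ and $\bar\omega$ is cellular. Put $\mu(\eps)=\eps^{2/3}|\log\eps|^{1/3}$.
\item[(d)] All remaining cases. These occur only for $n=3$. Put $\mu(\eps)=\eps^{1/2}$.
\end{itemize}

\begin{theorem}\label{thm1}
There exist $c,C,\eps_0>0$, depending only on $\Lambda$ and $\bar\omega$, such that the following assertions hold for $0<\eps<\eps_0$.
\begin{itemize}
\item[(i)] If $\bar\omega$ is of type {\rm(a)}, {\rm(b)} or {\rm(c)}, in particular if the torus is not hexagonal, then
\[c\,\mu(\eps)\leq\M(\eps)\leq C\mu(\eps).\]
\item[(ii)] If $\bar\omega$ is of type {\rm(d)}, then $\M(\eps)\leq C\eps^{1/2}$. If moreover $0<A_1=A_2<A_3|\sin\vartheta|$, then $\M(\eps)\geq c\,\eps^{1/2}$.
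\end{itemize}
\end{theorem}

Thus the exponent $1/2$ in Theorem \ref{known}(i) is not sharp, but shear and cellular flows are indeed less stable than the others, as suggested in \cite{E}. On a hexagonal torus the exponent valid for all least eigenstates rises from $1/6$ to $1/2$, and cannot be raised further.

The next theorem makes the results of \cite{WZ,W} quantitative in their whole range of $p$.

\begin{theorem}\label{thm2}
Let $1<p<+\infty$. There exist $C,\eps_0>0$, depending only on $\Lambda,\bar\omega$ and $p$, such that every solution with $\dist_p(\omega(0),\Orb)\leq\eps<\eps_0$ satisfies
\[
\sup_{t\in\R}\dist_p(\omega(t),\Orb)\leq
\begin{cases}
C\mu(\eps^{p/2})&\text{if }p\leq2,\\
C\big(\mu(\eps)+\eps^{2/p}\big)&\text{if }p\geq2.
\end{cases}
\]
\end{theorem}

Our last result answers the second question in the negative for all least eigenstates except the shear flows.

\begin{theorem}\label{thm3}
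Suppose that $\bar\omega$ is not a shear flow. Then there exist smooth functions $\omega_k\to\bar\omega$ in $C^\infty(\T)$ and nonzero vectors $\mathbf c_k\to\mathbf 0$ such that $\omega_k(\mathbf x-t\mathbf c_k)$ solves \eqref{euler}, and
\begin{equation}\label{unst}
\liminf_{k\to+\infty}\ \sup_{t>0}\|\omega_k(\cdot-t\mathbf c_k)-\bar\omega\|_{L^1(\T)}>0.
\end{equation}
In particular, $\bar\omega$ is unstable in $L^p$ for every $1\leq p\leq+\infty$ within the class of flows with zero mean velocity.
\end{theorem}

\begin{remark}
Three points are not settled here. We do not know whether a single shear flow is stable under perturbations with zero mean velocity. We do not determine the exact order of $\M$ for the states of type (d) outside the family in Theorem \ref{thm1}(ii). Finally, we do not claim that Theorem \ref{thm2} is optimal for $p\neq2$.
\end{remark}

Let us describe the proofs. As noted in \cite{E}, shear and cellular flows are critical points of every smooth Casimir restricted to a sphere in $\V$, so no fixed smooth Casimir can give more than $\eps^{1/2}$. We use instead the distribution of vorticity in a shrinking window around a critical value of $\bar\omega$. For the lower bounds, we test the equation against functions $H$ for which $\{\bar\omega,H\}$ is close to $\V$. This controls the nonlinear flow for times of the order of a negative power of $\eps$, with no estimate on derivatives of the vorticity. Theorem \ref{thm3} follows from the implicit function theorem, after the torus is cut along a noncontractible streamline.

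Section 2 collects some preliminary facts. Section 3 gives a quantitative form of the variational characterization in \cite{WZ}. The solutions which realize the lower bounds are constructed in Section 4. Theorems \ref{thm1} and \ref{thm2} are proved in Section 5, and Theorem \ref{thm3} in Section 6.

\section{Preliminaries}

\subsection{Notation and basic facts}
\begin{itemize}
\item We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, $\la\cdot,\cdot\ra$ for the inner product of $L^2(\T)$, $[f]$ for the mean value of $f$, and $z^*$ for the complex conjugate of $z$. Positive constants $c,C$ may change from line to line.
\item $\V^\perp$ is the space of mean-zero functions in $L^2(\T)$ orthogonal to $\V$. The orthogonal projections onto $\V$ and $\V^\perp$ are $P$ and $Q$. On $\V^\perp$, the operator $1-K$ is a Fourier multiplier with
\begin{equation}\label{gap}
0<c\leq 1-K\leq1.
\end{equation}
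By elliptic regularity, $K$ is bounded from $L^p$ to $W^{2,p}$ for $1<p<+\infty$.
\item Integration by parts gives $\la\{f,h_1\},h_2\ra=-\la h_1,\{f,h_2\}\ra$.
\item A function is \emph{even} if $f(-\mathbf x)=f(\mathbf x)$. By uniqueness, \eqref{euler} preserves evenness. Using translations, the scaling $\omega\mapsto A\omega(At,\mathbf x)$ and a relabeling of the $\theta_j$, we may and do assume that $\bar\omega=\cos x$ in type (b), and $\bar\omega=\cos x+\cos y$ in type (c).
\item A \emph{regular streamline} of a smooth function $v$ is a component $\gamma$ of a level set $\{v=s_0\}$ on which $\nabla v\neq0$. For small $\delta>0$, the component $U$ of $\{|v-s_0|<3\delta\}$ containing $\gamma$ is an annulus without critical points, in which each level set is one closed curve. We call $U$ a \emph{collar} of $\gamma$.
\end{itemize}

\subsection{Energy-enstrophy estimates}
For a solution $\omega$ we always write
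\[g=\omega-\psi=(1-K)Q\omega\in\V^\perp.\]

\begin{lemma}\label{basic}
For every solution, every smooth $h=h(\mathbf x)$ and every $t\in\R$,
\begin{gather}
\|g(t)\|_2\leq\|Q\omega(t)\|_2\leq C\|Q\omega(0)\|_2,\label{arnold}\\
\|g(t)-g(0)\|_2^2\leq2\la\omega(0)-\omega(t),g(0)\ra,\label{lock}\\
\frac{d}{dt}\la\omega,h\ra=\la g,\{\psi,h\}\ra,\label{test}\\
\|\partial_tP\omega(t)\|_2\leq C\|\omega(0)\|_2\|Q\omega(0)\|_2.\label{slow}
\end{gather}
\end{lemma}

\begin{proof}
The form $B(f)=\la f,(1-K)f\ra=B(Qf)$ is conserved, since $B(\omega)=\|\omega\|_2^2-2E(\omega)$. With \eqref{gap} this gives Arnold's estimate \eqref{arnold}. It also gives
\[
\|g(t)-g(0)\|_2^2\leq B(\omega(t)-\omega(0))=2B(\omega(0))-2\la\omega(t),g(0)\ra,
\]
which is \eqref{lock}. Since $\{\psi,\omega\}=\{\psi,g\}$, we get \eqref{test} by integrating by parts. Letting $h$ run over a basis of $\V$, we obtain \eqref{slow}.
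\end{proof}

\subsection{Casimirs of least eigenstates}
Let $v\in\V$ have coefficients $z_j$ as in \eqref{V}, with $z_j=0$ for $j>n$. Put $\rho_j=|z_j|^2$ and $w=z_1z_2z_3$, and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in $\rho_1,\rho_2,\rho_3$. Expanding in exponentials gives
\begin{equation}\label{mom}
\begin{gathered}
{}[v^2]=\tfrac12\sigma_1,\qquad [v^3]=\tfrac32\re w,\qquad [v^4]=\tfrac38(\sigma_1^2+2\sigma_2),\\
{}[v^6]=\tfrac5{16}\big(\sigma_1^3+6\sigma_1\sigma_2+3\sigma_3+18(\re w)^2\big).
\end{gathered}
\end{equation}
These Casimirs were used in \cite{W}, and their expression through the $\sigma_k$ is taken from \cite[Section 4]{WWZ}. By \eqref{mom}, the quantities $\sigma_1,\sigma_2,\re w$ are polynomials in $[v^2],[v^3],[v^4]$, and $\sigma_3$ is a polynomial in these and $[v^6]$.

Let $T_v={\rm span}\{v_x,v_y\}$ be the tangent space at $v$ to the set of translates of $v$. If $z_1,\dots,z_n\neq0$, then $T_v$ is the common kernel in $\V$ of $d\rho_1,\dots,d\rho_n$ and, when $n=3$, of $d\arg w$.

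\subsection{Distribution of vorticity near a cellular flow}
For $0\leq b\leq1/2$, define
\[
u_b=(1+b)\cos x+(1-b)\cos y,\qquad q_b=(1+b)\cos x-(1-b)\cos y.
\]
In terms of the Bessel function $J_0$,
\begin{equation}\label{char}
[e^{i\xi u_b}]=J_0((1+b)\xi)\,J_0((1-b)\xi),\qquad\xi\in\R.
\end{equation}
We recall that $J_0$ is even, $|J_0|\leq1$, and (see \cite[Section 7.21]{Wat})
\begin{equation}\label{bessel}
J_0(r)=\sqrt{2/(\pi r)}\,\cos(r-\pi/4)+O(r^{-3/2}),\qquad r\to+\infty.
\end{equation}

\begin{lemma}\label{dens}
Let $N(t)=\min\{|t|^{-1/2},t^{-2}\}$. For $0\leq b\leq1/2$, $0<r\leq1/2$ and $s\in\R$,
\[\int_{\T}N\Big(\frac{u_b-s}{r}\Big)d\mathbf x\leq Cr|\log r|.\]
In particular, for $0<b\leq1/2$,
\begin{equation}\label{weight}
\int_{\T}\frac{d\mathbf x}{(b+|u_b|)^2}\leq C\frac{|\log b|}{b}.
\end{equation}
\end{lemma}

\begin{proof}
We argue as in Esseen's concentration inequality. The Fej\'er kernel $F(t)=\int_{-1}^1(1-|\tau|)e^{i\tau t}d\tau$ is nonnegative, and $F\geq1/2$ on $[-1,1]$. By \eqref{char} and \eqref{bessel}, $|[e^{i\xi u_b}]|\leq C/(1+|\xi|)$. Hence for every $\varrho>0$,
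\[
|\{|u_b-s|\leq\varrho\}|\leq2\int_{\T}F\Big(\frac{u_b-s}{\varrho}\Big)d\mathbf x\leq C\int_0^1\frac{d\tau}{1+\tau/\varrho}=C\varrho\log(1+1/\varrho).
\]
Summing over the sets $\{2^{j-1}r<|u_b-s|\leq2^jr\}$, we bound the integral in the lemma by
\[Cr\sum_{j\in\mathbb Z}\min\{2^{j/2},2^{-j}\}\,(|\log r|+|j|)\leq Cr|\log r|.\]
For \eqref{weight}, take $r=b$, $s=0$, and use $(1+|t|)^{-2}\leq N(t)$.
\end{proof}

\section{Quantitative variational characterizations}

If $\zeta\in\mathcal R(\bar\omega)$, then $\|\zeta\|_2^2=2E(\bar\omega)$, so $E(\bar\omega)-E(\zeta)$ is comparable to $\|Q\zeta\|_2^2$ by \eqref{gap}. The following proposition therefore measures how strictly $\Orb$ maximizes the energy among nearby rearrangements. We set $\mu(0)=0$.

\begin{proposition}\label{static}
There exist $r_0,C>0$ such that every $\zeta\in\mathcal R(\bar\omega)$ with $\dist_2(\zeta,\Orb)\leq r_0$ satisfies
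\[\dist_2(\zeta,\Orb)\leq C\mu(\|Q\zeta\|_2).\]
\end{proposition}

\begin{proof}
Put $v=P\zeta$ and $\eta=\|Q\zeta\|_2\leq r_0$. It suffices to show that $\dist_2(v,\Orb)\leq C\mu(\eta)$. We use the notation of Section 2.3 for $v$, and put $A_j=0$ for $j>n$. Note that $\rho_j=A_j^2+O(r_0)$.

\emph{Step 1: types {\rm(a)} and {\rm(d)}.} Since $\zeta$ and $v$ are uniformly bounded, $[v^k]=[\zeta^k]+O(\eta)=[\bar\omega^k]+O(\eta)$ for $k\leq6$. By \eqref{mom}, the quantities $\sigma_1,\sigma_2,\sigma_3,\re w$ differ by $O(\eta)$ from their values at $\bar\omega$. Hence the coefficients of
\[\Pi(t)=\prod_{j=1}^3(t-\rho_j)\quad\text{and}\quad\Pi_0(t)=\prod_{j=1}^3(t-A_j^2)\]
differ by $O(\eta)$. Up to this point we have followed \cite{WWZ}. We now use the fact that the roots of $\Pi$ are real and nonnegative. Let $\rho$ be a root of $\Pi_0$. Integrating over a fixed small circle around $\rho$, we get for small $r_0$
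\[
\sum_{j:\,A_j^2=\rho}(\rho_j-\rho)^k=\frac1{2\pi i}\oint(t-\rho)^k\Big(\frac{\Pi'}{\Pi}-\frac{\Pi_0'}{\Pi_0}\Big)dt=O(\eta),\qquad k=1,2.
\]
Take $k=1$ if $\rho$ is simple or zero, and $k=2$ otherwise. In each case there is no cancellation in the sum, and therefore
\begin{equation}\label{amp}
\big||z_j|-A_j\big|\leq
\begin{cases}
C\eta&\text{if $A_j^2$ is a simple nonzero root of $\Pi_0$},\\
C\eta^{1/2}&\text{in all cases}.
\end{cases}
\end{equation}
A translation can prescribe the arguments of any two of the $z_j$. So if $A_1A_2A_3=0$, then $\dist_2(v,\Orb)\leq C\sum_{j\leq n}||z_j|-A_j|$. If $A_1A_2A_3\neq0$, we have to add $C|\arg w-\vartheta|$ to this bound, where $\arg w=\vartheta+O(r_0)$. Since
\[\cos\arg w=\sigma_3^{-1/2}\re w=\cos\vartheta+O(\eta),\]
the additional term is $O(\eta)$ if $\sin\vartheta\neq0$, and $O(\eta^{1/2})$ otherwise. This settles types (a) and (d).

\emph{Step 2: type {\rm(b)}.} Here $\bar\omega=\cos x$, so $|\zeta|\leq1$. After a translation $z_1>0$, and \eqref{amp} gives $\|\zeta-u\|_2\leq C\eta$, where
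\[u=\cos x+\re\big((z_2+z_3^*e^{ix})e^{iy}\big).\]
Let $b=\max_\pm|z_2\pm z_3^*|$. Then $|z_2|,|z_3|\leq b$, and $b\leq1/16$ for small $r_0$. Suppose that the maximum is attained with the plus sign, and write $z_2+z_3^*=be^{-iy_0}$. On the rectangle $|x|\leq\sqrt b/2$, $|y-y_0|\leq\pi/3$ we have
\[u\geq1-\frac{x^2}2+b\cos(y-y_0)-b|x|\geq1+\frac b4.\]
With the minus sign, we get in the same way $u\leq-1-b/4$ on a rectangle of the same size centered on the line $x=\pi$. In both cases $\|\zeta-u\|_2\geq cb^{5/4}$. Hence $b\leq C\eta^{4/5}$, as required.

\emph{Step 3: type {\rm(c)}.} Here $\bar\omega=u_0$. After a translation and possibly an exchange of $x$ and $y$, we have $v=mu_0+bq_0$ with $m$ close to $1$ and, by \eqref{amp}, $0\leq b\leq C\eta^{1/2}$. Since $\sigma_1=2(m^2+b^2)=2+O(\eta)$, it follows that $m=1+O(\eta)$. Thus $\|\zeta-u_b\|_2\leq C\eta$, and it remains to bound $b$. We may assume that $b>\eta$. Let
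\[f(t)=\int_1^2\cos(\tau t)d\tau=\frac{\sin2t-\sin t}{t}.\]
Since $\zeta\in\mathcal R(u_0)$, \eqref{char} and \eqref{bessel} give, for small $r_0$,
\begin{equation}\label{window}
\begin{split}
[f(\zeta/b)]-[f(u_b/b)]&=\int_1^2\Big(J_0(\tau/b)^2-J_0(\tau/b+\tau)J_0(\tau/b-\tau)\Big)d\tau\\
&=\frac b\pi\int_1^2\frac{1-\cos2\tau}{\tau}d\tau+O(b^2)\geq cb.
\end{split}
\end{equation}
On the other hand, $|f(s)-f(t)|\leq C|s-t|/(1+|t|)$ for all $s,t$. This follows from $|f|\leq1$ if $|s-t|\geq(1+|t|)/2$, and from the bound $|f'(t)|\leq C/(1+|t|)$ otherwise. By \eqref{weight}, the left side of \eqref{window} is therefore at most
\[C\int_{\T}\frac{|\zeta-u_b|}{b+|u_b|}d\mathbf x\leq C\eta\Big(\frac{|\log b|}b\Big)^{1/2}.\]
Hence $b^3\leq C\eta^2|\log b|\leq C\eta^2|\log\eta|$, which completes the proof.
\end{proof}

\section{Lower bounds}

In this section $\eps>0$ is small. All the solutions considered satisfy $\|\omega(0)-\bar\omega\|_2\leq C\eps$, so Lemma \ref{basic} gives
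\begin{equation}\label{small}
\|g(t)\|_2+\|Q\omega(t)\|_2+\|\partial_tP\omega(t)\|_2\leq C\eps,\qquad t\in\R.
\end{equation}

\subsection{Shear flows}

\begin{proposition}\label{lowb}
If $n\geq2$ and $\bar\omega=\cos x$, then $\M(\eps)\geq c\,\eps^{4/5}$.
\end{proposition}

\begin{proof}
We may assume that $\M(\eps)<1$. Put $\lambda=\eps^{2/5}$ and
\[h=\re\frac{e^{iy}}{\lambda-i\sin x}=\frac{\lambda\cos y-\sin x\sin y}{\lambda^2+\sin^2x}.\]
This function is smooth, even and orthogonal to all functions of $x$. Moreover,
\begin{equation}\label{res}
\{\cos x,h\}=h_y\sin x=\lambda h-\cos y,\qquad\|h\|_2\geq c\lambda^{-1/2},\qquad|\nabla h|\leq\frac{C}{\lambda^2+\sin^2x}.
\end{equation}
Let $\omega$ be the solution with $\omega(0)=\cos x+\eps h/\|h\|_2$. Since $\omega(t)$ is even, its distance to $\Orb$ is attained at $\cos x$ or at $-\cos x$. By continuity and $\M(\eps)<1$, it is always attained at $\cos x$. Hence $\phi=\psi-\cos x$ satisfies
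\[\|\phi(t)\|_{W^{2,2}}\leq C\M(\eps),\qquad t\in\R.\]

Let $I(t)=\la\omega(t),h\ra$. We have $\la g,h\ra=I-\la\phi,h\ra$, and $\la g,\cos y\ra=0$ because $\cos y\in\V$. So \eqref{test} and \eqref{res} give
\begin{equation}\label{ode}
\dot I-\lambda I=-\lambda\la\phi,h\ra+\la g,\{\phi,h\}\ra.
\end{equation}
We estimate the two terms on the right. The function $\lambda/(\lambda^2+\sin^2x)$ is bounded in $L^1$, uniformly in $\lambda$. The function $\sin x/(\lambda^2+\sin^2x)$ is odd in $x$ and is at most $1/|\sin x|$ in modulus, while the embedding $W^{2,2}\subset C^{1/2}$ gives
\[|\phi|\leq C\M(\eps),\qquad|\phi(x,y)-\phi(-x,y)|\leq C\M(\eps)|\sin x|^{1/2}.\]
Therefore $|\la\phi,h\ra|\leq C\M(\eps)$. Next, by the trace inequality,
\[
\|\{\phi,h\}\|_2^2\leq C\Big(\sup_x\int_0^{2\pi}|\nabla\phi|^2dy\Big)\int_0^{2\pi}\frac{dx}{(\lambda^2+\sin^2x)^2}\leq C\M(\eps)^2\lambda^{-3}.
\]
By \eqref{small} and $\eps\lambda^{-3/2}=\lambda$, the right side of \eqref{ode} is at most $C\lambda\M(\eps)$ in modulus. Since $I$ is bounded on $[0,+\infty)$, we conclude that
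\[c\,\eps^{4/5}\leq\eps\|h\|_2=I(0)=-\int_0^\infty e^{-\lambda t}(\dot I-\lambda I)dt\leq C\M(\eps).\qedhere\]
\end{proof}

\subsection{Cellular flows}
If $H\in\V^\perp$ and $\{\bar\omega,H\}\in\V$, then $t\{\bar\omega,H\}-(1-K)^{-1}H$ solves the linearization of \eqref{euler} at $\bar\omega$. The next two lower bounds follow such a linearly growing solution for as long as possible. The use of a generalized kernel to detect nonlinear growth is familiar from the theory of solitary waves; see for instance \cite{CP}. For $\bar\omega=u_0$ the relevant function is
\[\log\Big|\cos\frac{x+y}2\Big|-\log\Big|\cos\frac{x-y}2\Big|,\]
which is singular on the separatrices. To obtain the sharp logarithmic factor we need a regularization adapted to $u_b$.

\begin{lemma}\label{Hb}
Let $n=2$. There are even functions $H_b\in\V^\perp$, $0<b\leq1/2$, smooth in $(b,\mathbf x)$, such that
\begin{gather}
\|\{u_b,H_b\}-q_b\|_2\leq Cb^{1/2}|\log b|^{-1/2},\label{H1}\\
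\|\nabla H_b\|_3+\|\partial_bH_b\|_2\leq Cb^{-3/4}.\label{H2}
\end{gather}
In particular, $\|H_b-H_{b'}\|_2\leq Cb^{1/4}$ for $0<b'\leq b$, and $\|H_b\|_2\leq C$.
\end{lemma}

\begin{proof}
Write $u=u_b$, $q=q_b$, $a_\pm=1\pm b$ and $L=|\log b|$. Define
\begin{gather*}
R_\pm=|a_+e^{ix}+a_-e^{\mp iy}|^2=4b^2+4(1-b^2)\cos^2\frac{x\pm y}2,\qquad S=16b^2+4(1+b^2)u^2,\\
h=\frac12\log\frac{R_+}{R_-},\qquad\Gamma=\log\frac{R_+R_-}{S},\qquad H_b=h\Big(1+\frac{\Gamma}{2L}\Big).
\end{gather*}
Then $H_b$ is smooth and even. It is odd in $y$, so it has mean zero. It is invariant under the translation by $(\pi,\pi)$, which changes the sign of every element of $\V$. Hence $H_b\in\V^\perp$. Since $u$ is the real part of $a_+e^{ix}+a_-e^{\mp iy}$,
\begin{equation}\label{RS}
R_\pm\geq\max\{u^2,4b^2\},\qquad(b+|u|)^2\leq S\leq9R_\pm.
\end{equation}

We first estimate $\Gamma$. With $X=a_+\cos x$ and $Y=a_-\cos y$,
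\[R_+R_-=(a_+^2+a_-^2+2XY)^2-4(a_+^2-X^2)(a_-^2-Y^2)=S-8buq.\]
Put $t=u/(2b)$. Since $|q|\leq2$, we get $|R_+R_-/S-1|\leq2|t|/(1+t^2)$, and so
\[\Gamma^2\leq\log^2\frac{1+t^2}{(1-|t|)^2}\leq C\big(N(t-1)+N(t+1)\big).\]
As $N(t/2)\leq4N(t)$, Lemma \ref{dens} with $r=b$ and $s=\pm2b$ yields
\begin{equation}\label{Gamma}
\|\Gamma\|_2\leq C(bL)^{1/2}.
\end{equation}

Next we prove \eqref{H1}. Taking real parts in the identity
\[(a_+e^{ix}-a_-e^{-iy})R_+=\big(4b+2ia_+a_-\sin(x+y)\big)(a_+e^{ix}+a_-e^{-iy}),\]
we find
\[\{u,R_+\}=-2a_+a_-\sin(x+y)(a_+\sin x-a_-\sin y)=qR_+-4bu.\]
Replacing $y$ by $-y$ gives $\{u,R_-\}=-qR_-+4bu$. Also $\{u,S\}=0$. Thus, with $r_\pm=4bu/R_\pm$,
\[\{u,h\}=q-\tfrac12(r_++r_-),\qquad\{u,\Gamma\}=r_--r_+.\]
Since $L+\frac12\Gamma\pm h=\log(R_\pm/(b\sqrt S))$, it follows that
\begin{equation}\label{key}
2L\big(\{u,H_b\}-q\big)=q\Gamma-\sum_\pm r_\pm\log\frac{R_\pm}{b\sqrt S}.
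\end{equation}
By \eqref{RS}, $|r_\pm|\leq4bR_\pm^{-1/2}$ and $2/3\leq R_\pm/(b\sqrt S)\leq R_\pm/b^2$. So each term of the sum is at most $C(b^2/R_\pm)^{3/8}$ in modulus, and the square of its $L^2$ norm is at most
\[C\int_0^\pi\Big(\frac{b^2}{b^2+\cos^2s}\Big)^{3/4}ds\leq Cb.\]
Together with \eqref{Gamma} and \eqref{key}, this proves \eqref{H1}.

Finally, let $D$ be any of $\partial_x,\partial_y,\partial_b$. From the definitions, $|DR_\pm|\leq CR_\pm^{1/2}$ and $|DS|\leq CS^{1/2}$. By \eqref{RS}, $|h|+|\Gamma|\leq CL$ and $|Dh|+|D\Gamma|\leq C/(b+|u|)$. Hence
\[|\nabla H_b|\leq\frac C{b+|u|},\qquad|\partial_bH_b|\leq\frac C{b+|u|}+\frac{C|\Gamma|}{bL}.\]
By \eqref{weight}, $\|(b+|u|)^{-1}\|_3\leq Cb^{-2/3}L^{1/3}$. This and \eqref{Gamma} give \eqref{H2}. The last two assertions follow by integrating \eqref{H2} in $b$.
\end{proof}

\begin{proposition}\label{lowc}
If $n=2$ and $\bar\omega=u_0$, then $\M(C\eps)\geq c\,\eps^{2/3}|\log\eps|^{1/3}$.
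\end{proposition}

\begin{proof}
Let $\omega$ be the solution with
\[\omega(0)=u_\eps-\eps(1-K)^{-1}H_\eps.\]
Then $\|\omega(0)-u_0\|_2\leq C\eps$ and $g(0)=-\eps H_\eps$. Since $\omega$ is even, as long as $\la\omega,u_0\ra>0$ we can write
\[P\omega(t)=m(t)u_{b(t)},\qquad m=\frac{\la\omega,u_0\ra}{4\pi^2},\qquad mb=\frac{\la\omega,q_0\ra}{4\pi^2},\]
with $m(0)=1$ and $b(0)=\eps$. Put $b_*=\kappa\eps^{2/3}|\log\eps|^{1/3}$, where $\kappa\in(0,1)$ will be chosen below. The constants $C$ do not depend on $\kappa$, and $\eps$ is small depending on $\kappa$.

Conservation of $\|\omega\|_2$ and \eqref{small} give $m^2(1+b^2)=1+O(\eps^2)$. Hence, as long as $\eps\leq b\leq b_*$, we have $m=1+O(b^2)$ and $\|\nabla(\psi-u_\eps)\|_2\leq Cb$, and by \eqref{small} also $|\dot m|+|\dot b|\leq C\eps$. From \eqref{test} we then get
\begin{align*}
4\pi^2\dot b&=\la g,\{\psi,q_0\}\ra+O(\eps b)\\
&=\eps\la\{u_\eps,H_\eps\},q_0\ra+O\big(\|g-g(0)\|_2+\eps b\big).
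\end{align*}
Since $\la q_\eps,q_0\ra=4\pi^2$, \eqref{H1} yields
\begin{equation}\label{bdot}
|\dot b-\eps|\leq C\|g-g(0)\|_2+C\eps b^{1/2}.
\end{equation}
In particular $\dot b(0)>\eps/2$. Let $[0,T)$ be the maximal interval on which $\dot b>\eps/2$ and $b<b_*$. Clearly $T\leq2b_*/\eps$.

Consider $I(t)=\la\omega(t),H_{b(t)}\ra$ on $[0,T]$. Using \eqref{test}, $\partial_bH_b\in\V^\perp$ and $\la g,q_b\ra=0$, we have
\[\dot I=\dot b\,\la Q\omega,\partial_bH_b\ra+m\la g,\{u_b,H_b\}-q_b\ra+\la g,\{KQ\omega,H_b\}\ra.\]
Since $\|\nabla KQ\omega\|_6\leq C\eps$, Lemma \ref{Hb} and H\"older's inequality give
\[|\dot I|\leq C\eps b^{1/2}|\log b|^{-1/2}+C\eps^2b^{-3/4}.\]
We integrate this using $dt\leq2\,db/\eps$. For small $\eps$ we have $|\log b_*|\geq\frac12|\log\eps|$ and $b_*^{1/4}\leq\kappa^{3/2}$, so
\[|I(t)-I(0)|\leq Cb_*^{3/2}|\log b_*|^{-1/2}+C\eps b_*^{1/4}\leq C\kappa^{3/2}\eps.\]
Now \eqref{lock} and the bound $\|H_b-H_\eps\|_2\leq Cb_*^{1/4}$ show that
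\[
\|g(t)-g(0)\|_2^2\leq2\eps\big(I(t)-I(0)+\la Q\omega(t),H_\eps-H_{b(t)}\ra\big)\leq C\kappa^{3/2}\eps^2.
\]
By \eqref{bdot}, $|\dot b-\eps|\leq C\kappa^{3/4}\eps$ on $[0,T]$. Fix $\kappa$ so that $C\kappa^{3/4}\leq1/4$. The maximality of $T$ then forces $b(T)=b_*$. The two amplitudes of $P\omega(T)$ differ by $2m(T)b_*$, whereas those of any element of $\Orb$ are equal. Hence $\dist_2(\omega(T),\Orb)\geq cb_*$.
\end{proof}

\subsection{A family of flows on a hexagonal torus}
In this subsection $n=3$ and $0<A:=A_1=A_2<A_3|\sin\vartheta|$. After a translation,
\[\bar\omega=A(\cos x+\cos y)+A_3\cos(x+y-\vartheta).\]

\begin{lemma}\label{hexH}
There is a smooth $H\in\V^\perp$ with $\{\bar\omega,H\}=q_0=\cos x-\cos y$.
\end{lemma}

\begin{proof}
With $s=(x+y)/2$, $d=(x-y)/2$ and $s_0=-A_3\cos\vartheta$, we have
\[\bar\omega-s_0=2\cos s\,\big(A\cos d+A_3\cos(s-\vartheta)\big).\]
The last factor does not vanish on the circle $\gamma=\{\cos s=0\}$, because $A<A_3|\sin\vartheta|$. So $\gamma$ is a regular streamline, and it has a collar $U$ on which $\bar\omega_x+\bar\omega_y$ does not vanish. Choose a smooth $\chi\geq0$, supported in $(s_0-\delta,s_0+\delta)$ and equal to $1$ near $s_0$. By the factorization above,
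\[H_0=\log|\cos s|-\mathbf 1_U\,\chi(\bar\omega)\log|\bar\omega-s_0|\]
extends smoothly across $\gamma$ to all of $\T$. Away from $\gamma$, and hence everywhere,
\[\{\bar\omega,H_0\}=-\tfrac12(\bar\omega_y-\bar\omega_x)\tan s=-A\sin s\sin d=\tfrac A2q_0.\]

Let $\V_{\rm s}$ be the space of elements of $\V$ symmetric under the exchange of $x$ and $y$, and let
\[\mathcal F={\rm span}\{\bar\omega,\ \bar\omega^2,\ \bar\omega^3,\ \mathbf 1_U\chi(\bar\omega)\}.\]
Then $PH_0\in\V_{\rm s}$ and $P\mathcal F\subset\V_{\rm s}$. We claim that $P\mathcal F=\V_{\rm s}$. Let $\varphi\in\V_{\rm s}$ be orthogonal to $\mathcal F$, and denote by a prime the derivative at $\bar\omega$ in the direction $\varphi$. By \eqref{mom}, $\sigma_1'=\sigma_2'=(\re w)'=0$. Since $\rho_1'=\rho_2'$, the first two equations give
\[2\rho_1'+\rho_3'=0,\qquad(A_3^2-A^2)\rho_1'=0.\]
So all $\rho_j'$ vanish, and then $(\arg w)'=0$ because $\sin\vartheta\neq0$. Thus $\varphi\in T_{\bar\omega}\cap\V_{\rm s}$, that is, $\varphi$ is a multiple of $\bar\omega_x+\bar\omega_y$. As this function has a fixed sign on $U$, orthogonality to $\mathbf 1_U\chi(\bar\omega)$ gives $\varphi=0$. This proves the claim.

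Choose $f\in\mathcal F$ with $Pf=PH_0$. Since $\{\bar\omega,f\}=0$, the function $H=\frac2A(H_0-f-[H_0-f])$ has the required properties.
\end{proof}

\begin{proposition}\label{lowd}
If $n=3$ and $0<A_1=A_2<A_3|\sin\vartheta|$, then $\M(C\eps)\geq c\,\eps^{1/2}$.
\end{proposition}

\begin{proof}
Take $\omega(0)=\bar\omega-\eps(1-K)^{-1}H$ with $H$ from Lemma \ref{hexH}, so that $g(0)=-\eps H$. Let $T=\kappa\eps^{-1/2}$, where $\kappa$ is a small constant and $\eps\leq\kappa^2$. By \eqref{small}, $\|\omega(t)-\bar\omega\|_2\leq C\eps T$ on $[0,T]$. Since $\la g,q_0\ra=0$, on this interval
\[\Big|\frac d{dt}\la\omega,H\ra\Big|=|\la g,\{\psi-\bar\omega,H\}\ra|\leq C\eps^2T.\]
By \eqref{lock}, $\|g(t)-g(0)\|_2^2\leq C\eps^3T^2=C\kappa^2\eps^2$. Consequently,
\[\frac d{dt}\la\omega,q_0\ra=-\eps\la H,\{\bar\omega,q_0\}\ra+O(\kappa\eps)=4\pi^2\eps+O(\kappa\eps).\]
Fixing $\kappa$ small, we obtain $\la\omega(T)-\bar\omega,q_0\ra\geq\kappa\eps^{1/2}$.

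Let $v$ be a point of $\Orb$ nearest to $\omega(T)$. Then $\|v-\bar\omega\|_2\leq2\|\omega(T)-\bar\omega\|_2\leq C\eps^{1/2}$. Since $\Orb$ is a compact submanifold of $\V$ and $q_0$ is orthogonal to $T_{\bar\omega}$, we have $\la v-\bar\omega,q_0\ra=O(\eps)$. Hence $\|\omega(T)-v\|_2\geq c\,\eps^{1/2}$ for small $\eps$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We use repeatedly that $\mu$ is increasing near $0$, and that $\mu(C\eps)$ is comparable to $\mu(\eps)$ for fixed $C$.

\begin{proof}[Proof of Theorem \ref{thm2}]
After a translation, we may assume that $\|\omega(0)-\bar\omega\|_p\leq\eps$. As in \cite{B,WZ}, let $\zeta$ be the ``follower'' defined by
\[\partial_t\zeta+\{\psi,\zeta\}=0,\qquad\zeta(0)=\bar\omega,\]
and put $r=\omega-\zeta$. Both $\zeta$ and $r$ are transported by an area-preserving flow. So $\zeta(t)\in\mathcal R(\bar\omega)$, $\|r(t)\|_p\leq\eps$, and $\|r(t)\|_2$ is constant. We claim that
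\begin{equation}\label{eta}
\eta(t):=\|Q\zeta(t)\|_2\leq C\eps^{\min\{1,p/2\}}.
\end{equation}
It suffices to prove this for $p\leq2$, since the case $p>2$ follows from the case $p=2$. The quantity
\[\|\omega\|_2^2-2E(\omega)-\|r\|_2^2=\la Q\zeta,(1-K)Q\zeta\ra+2\la r,(1-K)Q\zeta\ra-\la r,Kr\ra\]
is conserved, and it is nonpositive at $t=0$. Let $p'=p/(p-1)\geq2$. Since $Q\zeta$ is uniformly bounded, $\|(1-K)Q\zeta\|_{p'}\leq C\eta^{2/p'}$. Since $W^{2,p}\subset L^\infty$, we also have $\la r,Kr\ra\leq C\eps^2$. By \eqref{gap},
\[\eta^2\leq C\eps\eta^{2/p'}+C\eps^2.\]
Hence $\eta^{2/p}\leq C\eps$ or $\eta\leq C\eps$, and \eqref{eta} follows.

The function $t\mapsto\dist_2(\zeta(t),\Orb)$ is continuous and vanishes at $t=0$. By Proposition \ref{static} and \eqref{eta}, whenever it is at most $r_0$ it satisfies
\begin{equation}\label{zeta}
\dist_2(\zeta(t),\Orb)\leq C\mu\big(\eps^{\min\{1,p/2\}}\big).
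\end{equation}
For small $\eps$ the right side is less than $r_0$, so \eqref{zeta} holds for all $t$. As all norms on $\V$ are equivalent,
\[\dist_p(\omega(t),\Orb)\leq\|r(t)\|_p+\|Q\zeta(t)\|_p+C\dist_2(\zeta(t),\Orb).\]
Finally, $\|Q\zeta\|_p\leq C\eta^{\min\{1,2/p\}}$. The theorem now follows from \eqref{eta} and \eqref{zeta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The upper bounds are the case $p=2$ of Theorem \ref{thm2}. Taking $\omega(0)=\bar\omega+\eps f$, with $f\in\V^\perp$ smooth and $\|f\|_2=1$, we see that $\M(\eps)\geq\eps$. This is the lower bound for type (a). The other lower bounds are Propositions \ref{lowb}, \ref{lowc} and \ref{lowd}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section $n\geq2$. We first construct traveling waves near a dense set of least eigenstates.

\begin{lemma}\label{dense}
The least eigenstates of type {\rm(a)} which have a noncontractible regular streamline are dense in $\V$.
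\end{lemma}

\begin{proof}
The states of type (a) form an open dense subset of $\V$. After a translation, such a state has the form
\[v=a\cos x+R(x)\cos(y+\alpha(x)),\qquad R(x)e^{i\alpha(x)}=z_2+z_3^*e^{ix},\]
where $a>0$ and $R\geq||z_2|-|z_3||>0$. For fixed $z_2,z_3$, the function
\[D(a)=\max_x\big(a\cos x-R(x)\big)-\min_x\big(a\cos x+R(x)\big)\]
is convex and $D(0)<0$. It therefore has at most one positive zero, and after an arbitrarily small change of $a$ we may assume that $D(a)\neq0$.

If $D(a)<0$, there is an $s_0$ with $|s_0-a\cos x|<R(x)$ for all $x$. Then the graph
\[y=-\alpha(x)+\arccos\frac{s_0-a\cos x}{R(x)}\]
is a noncontractible regular streamline. If $D(a)>0$, there are $x_1,x_2$ with $\min_yv(x_1,y)>\max_yv(x_2,y)$. Choose a regular value $s_0$ between these two numbers. In an annulus bounded by the circles $x=x_1$ and $x=x_2$, the set $\{v=s_0\}$ consists of finitely many disjoint closed curves and separates the two boundary circles. So one of these curves is homotopic to the boundary circles, and is noncontractible.
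\end{proof}

In a moving frame the stream function is multivalued, so the vorticity cannot be a global increasing function of it. We absorb the multivaluedness in the collar of one streamline. Two other features of the construction have precedents for steady flows. A polynomial nonlinearity is adjusted to overcome the kernel in \cite{CEW}, and the vorticity is modified near a single component of a level set in \cite{EH}.

\begin{proposition}\label{wave}
Let $v\in\V$ be of type {\rm(a)}, and let $\gamma$ be a noncontractible regular streamline of $v$, homologous to the segment from $\mathbf 0$ to $2\pi\mathbf e$, where $\mathbf e\in\mathbb Z^2\setminus\{\mathbf 0\}$. Then for every real $c$ with $|c|$ small there is a smooth $\omega_c$ such that $\omega_c(\mathbf x-ct\mathbf e/(2\pi))$ solves \eqref{euler}, and $\omega_c\to v$ in $C^\infty(\T)$ as $c\to0$.
\end{proposition}

\begin{proof}
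\emph{Step 1: the equation.} Let $\gamma\subset\{v=s_0\}$, and let $U$ be a collar of $\gamma$ with parameter $\delta$. Fix a smooth function $G$ with $G(s)=0$ for $s\leq s_0-\delta$ and $G(s)=1$ for $s\geq s_0+\delta$. Put $\mathbf e^\perp=(e_2,-e_1)$ and $\ell(\mathbf x)=\mathbf e^\perp\cdot\mathbf x/(2\pi)$. The function $\ell$ is multivalued on $\T$, but $d\ell$ is well defined. Up to sign, the periods of both closed forms $d\ell$ and $\mathbf 1_UG'(v)dv$ are the intersection numbers with $\gamma$. Replacing $\mathbf e$ by $-\mathbf e$ if necessary, we thus find $\chi\in C^\infty(\T)$ with
\begin{equation}\label{cut}
d\ell=d\chi+\mathbf 1_UG'(v)dv.
\end{equation}
On $U$ we use the branch $\ell=\chi+G(v)$.

Let $|\psi-v|<\delta/2$ on $\T$ and $|c\ell|<\delta/2$ on $U$. Put $\Psi=\psi+c\ell$ on $U$, and define on $\T$
\[\Theta=\psi+c\chi+c\,\mathbf 1_U\big(G(v)-G(\Psi)\big),\qquad\Theta_0=\mathbf 1_UG'(\Psi).\]
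The terms containing $\mathbf 1_U$ vanish outside the compact set $U_1=U\cap\{|v-s_0|\leq2\delta\}$. Hence $\Theta$ and $\Theta_0$ are smooth functions of $(\mathbf x,\psi(\mathbf x),c)$. On $U$ we have $\Theta=\Psi-cG(\Psi)$. Outside $U_1$ we have $\Theta=\psi+c\chi$, and $\chi-\ell$ is locally constant. So $\Theta$ and $\Theta_0$ are locally functions of $\psi+c\ell$.

Next, the functions $P(v^k)$, $k=1,2,3,5$, span the orthogonal complement of $T_v$ in $\V$. Indeed, they are clearly orthogonal to $T_v$. If $\varphi\in\V$ is orthogonal to all of them, then by \eqref{mom} it lies in the kernels of $d\sigma_1,d\sigma_2,d\sigma_3$ and $d\re w$. Since $v$ is of type (a), the numbers $\rho_1,\rho_2,\rho_3$ are distinct, and $\sin\arg w\neq0$ if $n=3$. So $\varphi$ lies in the kernels of all $d\rho_j$ and, if $n=3$, of $d\arg w$. That is, $\varphi\in T_v$.

Choose $J\subset\{1,2,3,5\}$ such that $\{P(v^k)\}_{k\in J}$ is a basis of this complement. We look for $f\in C(\T)\cap\V^\perp$ and real numbers $\beta$ and $\tau=(\tau_k)_{k\in J\cup\{0\}}$ such that
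\begin{equation}\label{fix}
v+f=W-[W]+\beta\,\partial_{\mathbf e}v,\qquad W=\Theta+\tau_0\Theta_0+\sum_{k\in J}\tau_k\Theta^k,\qquad\psi=v+Kf.
\end{equation}

\emph{Step 2: solving \eqref{fix}.} The difference of the two sides is a $C^1$ map of $(f,\tau,\beta,c)$, defined near the origin, with values in the continuous functions of mean zero. It vanishes at the origin. There, modulo constants, its derivative with respect to $(f,\tau,\beta)$ is
\begin{equation}\label{lin}
(f,\tau,\beta)\mapsto(1-K)f-\tau_0\mathbf 1_UG'(v)-\sum_{k\in J}\tau_kv^k-\beta\,\partial_{\mathbf e}v.
\end{equation}
By the Fredholm alternative, $1-K$ is an automorphism of $C(\T)\cap\V^\perp$. Integrating \eqref{cut} over $\T$ gives $\int_UG'(v)\nabla v\,d\mathbf x=2\pi\mathbf e^\perp$. So $\mathbf 1_UG'(v)$ is orthogonal to $\partial_{\mathbf e}v\neq0$ but not to $T_v$. As $\dim T_v=2$, it follows that $P(\mathbf 1_UG'(v))$, $\partial_{\mathbf e}v$ and $P(v^k)$, $k\in J$, form a basis of $\V$. Hence \eqref{lin} is an isomorphism.

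By the implicit function theorem, \eqref{fix} has a solution $(f,\tau,\beta)$ for small $|c|$, which tends to zero as $c\to0$. Put $\omega_c=v+f$, so that $\psi=K\omega_c$. The operator $K$ is bounded from $C^k$ to $C^{k+1}$, and $W$ is a smooth function of $(\mathbf x,\psi(\mathbf x),c,\tau)$. By induction on $k$, \eqref{fix} shows that $\omega_c\in C^k$ and $\omega_c\to v$ in $C^k$ for every $k$.

\emph{Step 3: $\beta=0$.} Since $W$ is locally a function of $\psi+c\ell$, the form $\varpi=W(d\psi+c\,d\ell)$ is closed. On $U$ it is the differential of a function of $\Psi$, so its period along $\gamma$ vanishes. Thus $\varpi$ is the sum of an exact form and a constant form which annihilates $\mathbf e$. As $\partial_{\mathbf e}\ell=0$, we obtain
\[\la W,\partial_{\mathbf e}\psi\ra=\int_{\T}\varpi(\mathbf e)\,d\mathbf x=0.\]
Also $\la\omega_c,\partial_{\mathbf e}K\omega_c\ra=0$, because $\partial_{\mathbf e}K$ is skew-symmetric. Testing \eqref{fix} against $\partial_{\mathbf e}\psi$, we find
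\[0=\beta\la\partial_{\mathbf e}v,\partial_{\mathbf e}\psi\ra=\beta\|\partial_{\mathbf e}v\|_2^2.\]
Hence $\omega_c=W-[W]$ is locally a function of $\psi+c\ell$, and
\[\{\psi,\omega_c\}=-c\{\ell,\omega_c\}=\frac c{2\pi}\partial_{\mathbf e}\omega_c.\]
This says that $\omega_c(\mathbf x-ct\mathbf e/(2\pi))$ solves \eqref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{dense}, there are $v_k\to\bar\omega$ in $\V$ to which Proposition \ref{wave} applies. For each $k$, choose a traveling wave with profile $\omega_k$ and velocity $\mathbf c_k$ such that $\|\omega_k-v_k\|_{C^k}<1/k$ and $0<|\mathbf c_k|<1/k$. Then $\omega_k\to\bar\omega$ in $C^\infty(\T)$. Passing to a subsequence, we may assume that $\mathbf c_k/|\mathbf c_k|$ converges to a unit vector $\mathbf a$. At the times $t_k=1/|\mathbf c_k|$ the solutions converge to $\bar\omega(\cdot-\mathbf a)$.

If $\bar\omega(\cdot-\mathbf a)=\bar\omega$, then $\theta_j(\mathbf a)\in2\pi\mathbb Z$ for at least two indices $j$, since $\bar\omega$ is not a shear flow. As $|\theta_j(\mathbf a)|\leq\sqrt2$, this forces $\mathbf a=\mathbf 0$, a contradiction. Hence \eqref{unst} holds.
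\end{proof}

\begin{remark}
For a cellular flow, $\Orb$ is the smallest closed stable subset of $L^p(\T)$ that contains $\bar\omega$, for every $1<p<+\infty$. Indeed, approximating $\bar\omega$ by states with $A_1>A_2$ gives waves that travel along the $y$-axis, and approximating it by states with $A_1<A_2$ gives waves that travel along the $x$-axis. A closed stable set that contains a cellular flow must therefore contain all its translates in these two directions. Applying this twice, we see that it contains $\Orb$.
\end{remark}

\end{document}
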